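\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\ta}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\imp}{\mathrm{Imp}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Small Julia sets and rational rays]{Polynomial-like Julia sets are cut out by rational rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the connected filled Julia set of a polynomial $P$, and let
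$K^*\subsetneq K$ be a connected filled Julia set of a polynomial-like
restriction of $P^n$. We prove that $K^*$ is always determined by
finitely many pairs of rational external rays: it consists of the points
of $K$ whose $P^n$-orbits avoid the wakes of these pairs. The degree is
arbitrary, and Cremer and Siegel cycles are allowed. It follows that
every component of $K\sm K^*$ is attached to $K^*$ at a single
(pre)periodic point, and that every point of $K^*$ accessible from
$\C\sm K^*$ is accessible from the basin of infinity. Levin proved these
two statements under an additional hypothesis; the second one answers a
question of Blokh. We also show that, for polynomials without parabolic
cycles, renormalizability depends only on the rational lamination.
\end{abstract}

\maketitle

\section{Introduction}

One way to analyze a complicated dynamical system is to locate a simpler
system inside it and then describe how the remaining part is attached.
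For a complex polynomial $P$ the simpler system is supplied by
renormalization, and the problem is to understand how a small Julia set
sits in the filled Julia set $K(P)$. We begin with the terminology, which
goes back to Douady and Hubbard \cite{dh85}.

\begin{defn}[Small Julia sets]\label{d:small}
A \emph{polynomial-like map} of degree $k\ge 2$ is a proper holomorphic
map $U\to V$ of degree $k$ between Jordan disks with $\ol U\subset V$.
Its \emph{filled Julia set} $K^*$ consists of the points that never leave
$U$. Suppose that this map is a restriction of an iterate $P^n$, that
$K^*$ is connected, and that $K^*\ne K(P)$. Then we call $K^*$ a
\emph{small Julia set of $P^n$ of degree $k$} and say that $P$ is
\emph{renormalizable}. The components of $K(P)\sm K^*$ are called
\emph{decorations}.
\end{defn}

This definition does not mention external rays. In practice, however,
small Julia sets are found by cutting $K(P)$ along finitely many pairs of
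rational rays and keeping the points whose orbits stay on the chosen side
of each cut; see \cite{mcm94,ik12,bhot20}. Does every small Julia set
arise in this way? When $P$ has Cremer or Siegel cycles, rational rays
may fail to separate any points at all. Decorations could then
conceivably be attached along non-degenerate continua, or accumulate on
one another like the teeth of a comb.

A restriction valid for all connected Julia sets was found by Blokh,
Oversteegen and Timorin \cite{bot16}. They call a subcontinuum $Y$ of $X$
\emph{strategically placed} if a dense family of external rays of $Y$
lands on a dense subset of $Y$, and the same points are reached, in the
same circular order, by external rays of $X$. These rays act as walls
that confine the components of $X\sm Y$.

\begin{thm}[\cite{bot16}]\label{t:bot}
If $J(P)$ is connected and $J^*\subset J(P)$ is the boundary of a small
Julia set, then $J^*$ is strategically placed in $J(P)$, and every
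component of $J(P)\sm J^*$ accumulates at exactly one prime end of $J^*$.
\end{thm}

In \cite{bot16} this is used to extend the locally connected model of
$J^*$ to $J(P)$. The theorem does not say which prime ends carry
decorations, nor whether a decoration touches $K^*$ at just one point.
A related question was put by Blokh to Levin (see \cite{lev20}):
\emph{if a point of $K^*$ is accessible from $\C\sm K^*$, must an
external ray of $P$ land on it?} When $K^*$ is a whole component of a
disconnected set $K(P)$, the rays to $K^*$ are described in
\cite{lp96,bclos16,pz19}. In general, the strongest result known to us is
conditional.

\begin{thm}[\cite{lev20}]\label{t:levin}
Assume that the disk $U$ can be chosen so that

\smallskip\noindent
{\rm (p2)} the Green function of $K(P)$ has a positive lower bound on the
set of points of $\partial U$ that belong to external rays with a limit
point in $K^*$.

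\smallskip\noindent
Then Blokh's question has a positive answer, and every decoration whose
closure meets $K^*$ is attached at a single (pre)periodic point.
\end{thm}

Levin's examples of (p2) are components of disconnected Julia sets and
small Julia sets built from a puzzle, where the cuts are given in advance.
Even the existence of one cut has been a problem. By \cite{bot21}, a
cubic polynomial that has a connected quadratic-like Julia set but no
rational cuts must have a recurrent critical point outside this set. In
\cite{bot22}, a parameter argument produces periodic cuts for cubic
polynomials with a non-repelling fixed point that lie outside the
topological hull of the corresponding slice of the closed principal
hyperbolic domain.

In this paper we show that every small Julia set of a polynomial with
connected Julia set is cut out by rational rays. We deduce both
conclusions of Theorem~\ref{t:levin} for all polynomials, with no extra
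hypothesis.

As in \cite{bot16}, we confine the decorations by an ordered family of
external rays. The gain comes from replacing a dense family by a
\emph{compact} one that reaches \emph{every} prime end at a uniform rate.
To find it we divide the Green function by a weight that satisfies the
same functional equation near $K^*$. Wherever this ratio is small, it
increases along rays in the direction of infinity (Lemma~\ref{l:trap}).
This is the new step, and it takes the place of (p2). The passage from
uniform control of rays to non-tangential convergence and to
(pre)periodic cuts runs parallel to \cite{lp96,bclos16,lev20}. Rays are
obtained as limits of pulled back ray segments also in \cite{bl14}, and
counting holes by their lengths is standard in the theory of laminations.

We do not prove (p2) itself. That condition also forbids a ray inside a
wake to accumulate at the root of the wake without landing there. We
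leave this possibility open, and none of our results depends on it.

\section{Statement of main results and applications}

Except in Subsection~\ref{ss:disc}, $P$ is a monic polynomial of degree
at least two with connected filled Julia set $K$. We fix $n\ge1$ and put
$f=P^n$ and $d=\deg f$. The polynomials $P$ and $f$ have the same basin
of infinity $\Om=\C\sm K$, the same Green function $G$, and the same
rays. We write $\uc=\R/\mathbb Z$ and $\si_m(\ta)=m\ta$.

\begin{defn}[External rays]
Let $\psi:\{|w|>1\}\to\Om$ be the conformal isomorphism tangent to the
identity at infinity, and put $R(\ta,t)=\psi(e^{t+2\pi i\ta})$. Thus
\[G(R(\ta,t))=t,\qquad f(R(\ta,t))=R(d\ta,dt).\]
The \emph{ray} $R(\ta)$ is the curve $t\mapsto R(\ta,t)$. Its
\emph{principal set} $\pr(\ta)$ is its set of limit points as $t\to0$.
The \emph{impression} $\imp(\ta)$ is the set of limits of sequences
$R(\ta_j,t_j)$ with $\ta_j\to\ta$ and $t_j\to0$.
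\end{defn}

A rational ray lands at a point that is eventually mapped to a repelling
or parabolic cycle. Only finitely many rays land at this point, and all
of them are rational \cite[\S18]{mil06}.

\begin{defn}[Polynomial-like rays]
Let $K^*$ be a small Julia set of $f$ of degree $k$. By the Straightening
Theorem \cite{dh85}, an orientation preserving homeomorphism $\vp$
conjugates $f$ near $K^*$ to a monic polynomial $Q$ of degree $k$ near
$K(Q)=\vp(K^*)$. The $\vp$-preimages of the tails of the rays of $Q$ are
the \emph{polynomial-like rays}. We denote by $\pr^*(\al)$ and
$\imp^*(\al)$ the $\vp$-preimages of the principal set and the impression
of the $Q$-ray of argument $\al$. We also put
\[I(K^*)=\{\ta\in\uc\mid \pr(\ta)\subset K^*\}.\]
\end{defn}

\begin{defn}[Cuts, wakes and holes]
Let $H=(\ta_1,\ta_2)$ be a positively oriented arc of $\uc$ with
$\ta_1\ne\ta_2$, and suppose that $R(\ta_1)$ and $R(\ta_2)$ land at the
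same point $x$. Then $R(\ta_1)\cup\{x\}\cup R(\ta_2)$ is the \emph{cut}
of $H$, and $x$ is its \emph{root}. The \emph{wake} $W(H)$ is the
complementary domain of the cut that contains the rays with arguments in
$H$. The \emph{holes} of a compact set $I\subset\uc$ are the components
of $\uc\sm I$. A hole $H$ is \emph{major} if its length $|H|$ is at least
$1/d$. For $H=(\ta_1,\ta_2)$ we write $\si_dH=(d\ta_1,d\ta_2)$.
\end{defn}

Our main result is the following description of small Julia sets.

\begin{thma}
Let $K^*$ be a small Julia set of $f$ of degree $k$, and let $I=I(K^*)$.
\begin{enumerate}
\item The set $I$ is compact, nowhere dense and $\si_d$-invariant, and
each of its points has exactly $k$ preimages in $I$. There is a
continuous monotone map $\nu:\uc\to\uc$ of degree one, constant on the
holes of $I$, such that $\nu(d\ta)=k\nu(\ta)$ and
$\pr(\ta)=\pr^*(\nu(\ta))$ for all $\ta\in I$.
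\item The endpoints of every hole $H$ of $I$ are rational, their rays
land at a common point of $K^*$, and $K^*=K\sm\bigcup_H W(H)$.
\item If $H$ is a hole, then so is $\si_dH$, and every hole is
(pre)periodic. There are between $1$ and $d-k$ major holes, and $K^*$ is
the set of points of $K$ whose $f$-orbits avoid their wakes.
\end{enumerate}
\end{thma}

The first application concerns the topology of the pair $K^*\subset K$.

\begin{thmb}
In the setting of Theorem A the following holds.
\begin{enumerate}
\item The closure of every decoration meets $K^*$ in exactly one point.
This point is eventually mapped to one of at most $d-k$ repelling or
parabolic cycles of $f$.
\item Every point of $K^*$ accessible from $\C\sm K^*$ is the landing
point of an external ray of $P$.
\item If $\ta\in I$ is not an endpoint of a hole, then
$\imp(\ta)=\imp^*(\nu(\ta))$.
\item If $K^*$ is locally connected, then $K^*$ is a monotone retract of
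$K$, and $K$ is locally connected at every point of $K^*$ that is not the
root of a hole.
\end{enumerate}
\end{thmb}

The second application identifies the analytic notion of renormalization
with a combinatorial one. The \emph{rational lamination} $\lambda(P)$ is
the equivalence relation on rational angles given by landing at a common
point \cite{kiw97}.

\begin{defn}[Regular gaps]\label{d:gap}
A non-empty compact set $I\subsetneq\uc$ is a \emph{regular $\si_d$-gap
of $\lambda(P)$ of degree $k\ge2$} if
\begin{itemize}
\item[(G1)] $\si_d(I)\subset I$, and each point of $I$ has exactly $k$
preimages in $I$;
\item[(G2)] the endpoints of each hole $H$ are rational and equivalent,
and $\si_dH$ is a hole;
\item[(G3)] every angle equivalent to a rational angle from $I$ belongs
to $I$.
\end{itemize}
The root $x$ of a hole $H$ is \emph{outward parabolic} (the term is from
\cite{bhot20}) if $x$ is a parabolic periodic point and $W(H)$ contains
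one of the immediate parabolic domains at $x$.
\end{defn}

\begin{thmc}
The map $K^*\mapsto I(K^*)$ is a bijection from the set of small Julia
sets of $f$ of degree $k$ onto the set of regular $\si_d$-gaps of
$\lambda(P)$ of degree $k$ without outward parabolic roots.
\end{thmc}

Subsection~\ref{ss:disc} extends the first two parts of Theorem B to
disconnected Julia sets.

\section{Proof of Theorem A}

We first fix coordinates near $K^*$ and record two elementary lemmas.
After that we construct the compact family of rays and study its holes.

\subsection{Basic definitions}

Let $R_Q(\al,t)$ be the parameterization of the rays of $Q$.

\begin{defn}[Angle and height]
Fix a small $s>0$. For $z\notin K^*$ close to $K^*$, define the
\emph{angle} $a(z)\in\uc$ and the \emph{height} $y(z)>0$ by
$\vp(z)=R_Q(a(z),s\,y(z))$. Put $y=0$ on $K^*$. We take $s$ so small that
$(a,y)$ maps a collar around $K^*$ homeomorphically onto
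$\uc\times(0,k^2]$ and
\begin{equation}\label{e:model}
a(f(z))=k\,a(z),\qquad y(f(z))=k\,y(z)\qquad\text{if }0<y(z)\le k.
\end{equation}
Finally, set $N=\{y\le1\}$ and $F=\{1/k\le y\le 1\}$.
\end{defn}

The sets $\{y\le c\}$ are closed Jordan disks forming a basis of
neighborhoods of $K^*$. In particular, $K^*$ is \emph{full}, i.e., its
complement is connected. Every point of $N\sm K^*$ reaches the compact
annulus $F$ under iteration, staying in $\{y<1/k\}$ until it does.

Apply the Koebe $1/4$-theorem to $\psi$ on the disk of radius $e^t-1$
about $e^{t+2\pi i\ta}$. For $0<t\le 1$ this gives
\begin{equation}\label{e:koebe}
t\,|\partial_tR(\ta,t)|=\frac{t}{2\pi}\,|\partial_\ta R(\ta,t)|
\le 8\,\dist(R(\ta,t),K).
\end{equation}
The right-hand side tends to $0$ as $t\to0$, uniformly in $\ta$.

\begin{lem}\label{l:stolz}
Fix $C>0$. If $z,z'\in N\sm K^*$ satisfy $y(z)=y(z')$ and
$\dist(a(z),a(z'))\le Cy(z)$, then $|z-z'|\to0$ uniformly as $y(z)\to0$.
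\end{lem}

\begin{proof}
By \eqref{e:koebe} for the polynomial $Q$, the equipotential arc joining
$\vp(z)$ to $\vp(z')$ has length tending to $0$. The map $\vp^{-1}$ is
uniformly continuous on $\vp(N)$.
\end{proof}

\begin{lem}\label{l:wakes}
Let $H=(\ta_1,\ta_2)$ be an arc that has a cut with root $x$.
\begin{enumerate}
\item If an arc $H'$ disjoint from $H$ has a cut, then $W(H)$ is disjoint
from this cut and from $W(H')$.
\item If $|H|<1/d$, then $f(W(H))\subset W(\si_dH)$.
\item If $d\ta_1\ne d\ta_2$ and no ray with argument in $H$ lands at $x$,
then all points of $W(H)$ close enough to $x$ are mapped into
$W(\si_dH)$.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of a ray meets the open set $W(H)$ only if the argument of
the ray is in $H$. Hence $W(H)$ misses the cut of $H'$. Since $W(H)$ is
connected and contains rays that are not in $W(H')$, we get (1).

In (2) and (3), let $\Gamma$ be the cut of $\si_dH$. The set
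$f^{-1}(\Gamma)$ is the union of the closures of the finitely many rays
with arguments in $\si_d^{-1}\{d\ta_1,d\ta_2\}$. In case (2) none of these
arguments is in $H$, so $B=W(H)$ misses $f^{-1}(\Gamma)$. In case (3) the
rays with arguments in $H$ stay away from $x$. Since $W(H)$ is a Jordan
domain in the sphere, $x$ has a neighborhood whose intersection $B$ with
$W(H)$ is connected and misses $f^{-1}(\Gamma)$. In both cases $f(B)$ is
connected, misses $\Gamma$, and contains points of $\Om$ with arguments
slightly larger than $d\ta_1$. Therefore $f(B)\subset W(\si_dH)$.
\end{proof}

\subsection{Proof of Theorem A}

Put $\rho=\log d/\log k$. Near $K^*$ the function $y^\rho$ is multiplied
by $d$ under $f$, just as $G$ is. We need a smooth version of it.

\begin{lem}\label{l:weight}
There is a smooth positive function $h$ on $\{0<y<k\}$ such that
$h\circ f=d\cdot h$ on $\{0<y\le1/k\}$. The ratio $h/y^\rho$ is bounded
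between two positive constants on $N\sm K^*$.
\end{lem}

\begin{proof}
Choose a smooth function $\chi\ge0$ on $\C$ that has compact support in
$\{1/k<y<k^2\}$ and is positive on $\{1\le y\le k\}$. Put
\[h(z)=\sum_{j\ge0,\ k^jy(z)<k^2}d^{-j}\chi(f^j(z)).\]
The sum is locally finite, and each term vanishes near the points where
it drops out of the sum. Thus $h$ is smooth. It is positive because
$1\le k^jy(z)<k$ for some $j\ge0$. If $y(z)\le1/k$, then $\chi(z)=0$, and
so $h(f(z))=d\cdot h(z)$. It follows that $h/y^\rho$ takes on $N\sm K^*$
only the values it takes on $F$.
\end{proof}

Consider the function $u=G/h$. It is smooth and positive at the points of
$\Om\cap N$, and
\begin{equation}\label{e:inv}
u(f(z))=u(z)\qquad\text{if }0<y(z)\le1/k.
\end{equation}
In particular, $u$ is bounded on $N\sm K^*$. The next lemma is the main
step.

\begin{lem}\label{l:trap}
There is $\e>0$ such that $u\ge\e$ at some point of $F$, and
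\[\frac{\partial}{\partial t}\,u(R(\ta,t))>0\qquad\text{whenever }
R(\ta,t)\in N\text{ and }u(R(\ta,t))\le\e.\]
\end{lem}

\begin{proof}
Let $M$ be the maximum of $|\nabla\log h|$ on $F$. At a point
$R(\ta,t)\in F$ we have
\[t\,\frac{\partial}{\partial t}\log u(R(\ta,t))
=1-t\,\frac{\partial}{\partial t}\log h(R(\ta,t))
\ge 1-M\,t\,|\partial_tR(\ta,t)|.\]
By \eqref{e:koebe} there is $t_*>0$ such that the right-hand side is
positive for all $t\le t_*$ and all $\ta$. Take $\e\le t_*/\max_Fh$. On
$F$ the inequality $u\le\e$ implies $G\le t_*$, which proves the
assertion about the derivative for points of $F$.

For any other $z\in\Om\cap N$, let $f^j(z)$ be the first iterate in $F$.
By \eqref{e:inv}, $u\circ f^j=u$ near $z$. Moreover, $f^j$ takes rays to
rays and multiplies $t$ by a constant. Hence both $u$ and
$t\,\partial_t\log u$ have the same values at $z$ and at $f^j(z)$, and
the assertion holds at $z$.

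Finally, $K^*$ contains a repelling periodic point of $f$, which belongs
to $\partial\Om$. So $\Om$ meets $N$ and therefore meets $F$. Decreasing
$\e$, we arrange that $u\ge\e$ somewhere in $F$.
\end{proof}

Lemma~\ref{l:trap} suggests singling out the following points.

\begin{defn}[Wide points and wide rays]
A point $z\in\Om\cap N$ is \emph{wide} if $u(z)\ge\e$. Fix $t_0$ with
$0<t_0<\e\min_{\{y=1\}}h$. A ray $R(\ta)$ is \emph{wide} if $R(\ta,t)$ is
wide for all $t\in(0,t_0]$. Let $I_0$ be the set of arguments of wide
rays.
\end{defn}

The wide points form a closed subset of $\Om$, so $I_0$ is compact.

\begin{lem}\label{l:up}
If $R(\ta,t_1)$ is wide and $t_1\le t_0$, then $R(\ta,t)$ is wide for all
$t\in[t_1,t_0]$. In particular, $\ta\in I_0$ as soon as $R(\ta,t)$ is
wide for arbitrarily small $t$.
\end{lem}

\begin{proof}
Let $t_2\le t_0$ be maximal such that $R(\ta,t)$ is wide for
$t\in[t_1,t_2]$, and put $z=R(\ta,t_2)$. Then $h(z)\le t_0/\e$, so
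$y(z)\ne1$ and $z$ is an interior point of $N$. Either $u(z)>\e$, or
$u(z)=\e$ and $u$ increases along the ray at $z$ by Lemma~\ref{l:trap}.
In both cases the points of the ray just above $z$ are wide. Hence
$t_2=t_0$.
\end{proof}

We can now show that wide rays reach all prime ends of $K^*$, and do so
uniformly.

\begin{lem}\label{l:nu}
We have $\si_d(I_0)\subset I_0$. There are a continuous surjection
$\nu:I_0\to\uc$ and a constant $C$ such that, for $\ta\in I_0$,
$t\le t_0$ and $z=R(\ta,t)$,
\begin{equation}\label{e:cone}
C^{-1}t^{1/\rho}\le y(z)\le C\,t^{1/\rho},\qquad
\dist(a(z),\nu(\ta))\le C\,y(z).
\end{equation}
For every $\al\in\uc$, the map $\si_d$ is a bijection from
$\nu^{-1}(\al)$ onto $\nu^{-1}(k\al)$. Moreover,
$\pr(\ta)=\pr^*(\nu(\ta))$ for all $\ta\in I_0$.
\end{lem}

\begin{proof}
On wide points $u$ lies between two positive constants. Together with
Lemma~\ref{l:weight} this gives the first estimate in \eqref{e:cone}. In
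particular, a wide ray ends in $\{y\le1/k\}$. By \eqref{e:inv} and
Lemma~\ref{l:up} its image is wide, i.e., $\si_d(I_0)\subset I_0$.

For $\ta\in I_0$ let $\omega_j(\ta)$ be the oscillation of a continuous
real branch of $a$ along the segment
$R(\ta,[t_0d^{-j-1},t_0d^{-j}])$. The first $j$ images of this segment
lie on wide rays below the level $t_0$, hence in $N$. By \eqref{e:model},
\[\omega_j(\ta)=k^{-j}\omega_0(d^j\ta)\le k^{-j}\max_{I_0}\omega_0.\]
So $a(R(\ta,t))$ converges as $t\to0$, uniformly in $\ta\in I_0$, to a
continuous function $\nu(\ta)$. On the $j$-th segment the error is
$O(k^{-j})$, and $k^{-j}=(d^{-j})^{1/\rho}$ is comparable to
$t^{1/\rho}$. This gives the second estimate. Also
$\nu(d\ta)=k\nu(\ta)$ by \eqref{e:model}.

Let $\ta\in I_0$ and $\nu(\ta)=k\al$. The tail $R(\ta,(0,t_0])$ has $k$
lifts under the covering $f:\{0<y\le1/k\}\to N\sm K^*$. They differ by
shifts of $a$ by multiples of $1/k$, so the angle tends to $\al$ along
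exactly one of them. Each lift is a tail of a ray and consists of wide
points. By Lemma~\ref{l:up} this ray is wide. Conversely, a wide ray that
is mapped to $R(\ta)$ ends in $\{y\le1/k\}$ and so contains one of the
lifts. Thus $\ta$ has exactly one preimage in $\nu^{-1}(\al)$.

To see that $I_0$ is non-empty, take a wide point $z_0\in F$ and pull it
back repeatedly under the same covering. We obtain wide points
$z_j=R(\ta_j,d^{-j}G(z_0))$. For every $t\in(0,t_0]$, Lemma~\ref{l:up}
shows that $R(\ta_j,t)$ is wide for all large $j$. So every limit point
of the sequence $\ta_j$ is in $I_0$. The non-empty compact set $\nu(I_0)$
contains all $\si_k$-preimages of its points, and therefore equals $\uc$.

Finally, by \eqref{e:cone} and Lemma~\ref{l:stolz}, the distance from
$R(\ta,t)$ to the point with coordinates $(\nu(\ta),y(R(\ta,t)))$ tends
to $0$ with $t$. The height $y(R(\ta,t))$ takes all small positive
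values. Hence $\pr(\ta)=\pr^*(\nu(\ta))$.
\end{proof}

Following \cite{bot16}, we replace $K^*$ by its circle of prime ends.
Compactify $\C\sm K^*$ to a closed annulus by adding the circle
$\{y=0\}$, with coordinate $a$, at the inner end, and the circle of
external arguments at infinity. The two circles are oriented in the same
way because $\vp$ preserves orientation. A wide ray $R(\ta)$ becomes an
arc from the point $\ta$ of the outer circle to the point $\nu(\ta)$ of
the inner circle. Two such arcs can meet only at their inner endpoints.

Let $S$ be the universal cover of the annulus, drawn as a horizontal
strip with the inner circle at the bottom. Let $\widetilde I_0\subset\R$
be the preimage of $I_0$. For $\ta\in\widetilde I_0$, denote by
$\gamma_\ta$ the lifted arc that starts at $\ta$, and by
$\tilde\nu(\ta)\in\R$ its bottom endpoint.

\begin{lem}\label{l:holes}
The map $\nu$ extends to a continuous monotone map of $\uc$ of degree one
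that is constant on the holes of $I_0$. If $H$ is a hole of $I_0$, then
so is $\si_dH$. Every hole is the image of exactly $k$ holes, is
eventually mapped to a major hole, and is (pre)periodic.
\end{lem}

\begin{proof}
The arcs $\gamma_\ta$ are ordered from left to right as their top
endpoints are. Hence $\tilde\nu:\widetilde I_0\to\R$ is non-decreasing,
and $\tilde\nu(\ta+1)=\tilde\nu(\ta)+1$. It is onto by Lemma~\ref{l:nu},
so it takes equal values at any two consecutive points of
$\widetilde I_0$. This gives the extension.

Near the bottom line of $S$, the map $f$ lifts to the orientation
preserving homeomorphism $(a,y)\mapsto(ka,ky)$. By Lemma~\ref{l:nu}, for
every $\al\in\R$ it takes the germs of the arcs ending at $\al$
bijectively to the germs of the arcs ending at $k\al$. We obtain a
bijection $\tau$ of $\widetilde I_0$ with $\tau(\ta)\equiv d\ta\pmod1$
and $\tau(\ta+1)=\tau(\ta)+k$. The left-to-right order of two arcs can be
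read from their germs at the bottom line, so $\tau$ is increasing. Thus
$\tau$ and $\tau^{-1}$ take consecutive points to consecutive points. It
follows that holes are mapped to holes, in a $k$-to-one fashion.

If $H$ is not major, then $|\si_dH|=d|H|$. Hence the orbit of any hole
contains major holes at infinitely many moments. There are at most $d$
major holes, so this orbit is finite.
\end{proof}

The next lemma shows that each hole gives a wake attached to $K^*$ at one
point.

\begin{lem}\label{l:cut}
For every hole $H$ of $I_0$, the endpoints of $H$ are rational, their
rays land at a common point $x\in K^*$, and $\ol{W(H)}\cap K^*=\{x\}$.
There is $y_1>0$, independent of $H$, such that
\begin{equation}\label{e:wakecone}
\dist(a(z),\nu(H))\le C\,y(z)\qquad\text{for all }z\in W(H)
\text{ with }y(z)<y_1.
\end{equation}
\end{lem}

\begin{proof}
Put $\al=\nu(H)$. By Lemma~\ref{l:holes} the endpoints of $H$ are
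rational, so their rays land. Both have principal set $\pr^*(\al)$ by
Lemma~\ref{l:nu}. Thus $\pr^*(\al)=\{x\}$, where $x\in K^*$ is their
common landing point.

Lift $H$ to an interval $(\ta_1,\ta_2)$. The arcs $\gamma_{\ta_1}$ and
$\gamma_{\ta_2}$ have the same bottom endpoint. The domain between them
projects injectively onto a domain $W\subset\C\sm K^*$, which contains
the rays with arguments in $H$ and is bounded in $\C\sm K^*$ by the two
rays. In the compactified annulus, the closure of $W$ meets the inner
circle only at $\al$.

Choose $y_1$ so that $Cy_1<1/2$ and $G<t_0$ on $\{y<y_1\}$. The set
\[\{0<y<y_1,\ \dist(a,\al)>Cy\}\]
is connected and, by \eqref{e:cone}, misses the two rays. It accumulates
on the whole inner circle, so it is not contained in $W$. Hence it is
disjoint from $W$, which is \eqref{e:wakecone} for $W$. By
Lemma~\ref{l:stolz}, points of $W$ whose heights tend to $0$ converge to
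$x$. Therefore the boundary of $W$ in $\C$ is the cut of $H$, so that
$W=W(H)$ and $\ol W\cap K^*=\{x\}$.
\end{proof}

It remains to exclude decorations squeezed between wide rays. Here the
compactness of the family is essential.

\begin{lem}\label{l:all}
Every point of $K\sm K^*$ lies in the wake of a hole of $I_0$.
\end{lem}

\begin{proof}
Let $E$ be the union of $K^*$ and all wide rays. It is closed, since
$I_0$ is compact and the wide rays approach $K^*$ uniformly by
\eqref{e:cone}. Let $z\in K\sm K^*$, and let $B$ be the component of
$\C\sm E$ containing $z$. If $B\subset K$, then $B$ is bounded and
$\partial B\subset E\cap K=K^*$, which is impossible because $K^*$ is
full. So $B$ meets a ray whose argument belongs to some hole $H$. The
connected set $B$ meets $W(H)$ and misses $\partial W(H)\subset E$. Hence
$B\subset W(H)$.
\end{proof}

We can now assemble the proof.

\begin{thma}
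Let $K^*$ be a small Julia set of $f$ of degree $k$, and let $I=I(K^*)$.
\begin{enumerate}
\item The set $I$ is compact, nowhere dense and $\si_d$-invariant, and
each of its points has exactly $k$ preimages in $I$. There is a
continuous monotone map $\nu:\uc\to\uc$ of degree one, constant on the
holes of $I$, such that $\nu(d\ta)=k\nu(\ta)$ and
$\pr(\ta)=\pr^*(\nu(\ta))$ for all $\ta\in I$.
\item The endpoints of every hole $H$ of $I$ are rational, their rays
land at a common point of $K^*$, and $K^*=K\sm\bigcup_H W(H)$.
\item If $H$ is a hole, then so is $\si_dH$, and every hole is
(pre)periodic. There are between $1$ and $d-k$ major holes, and $K^*$ is
the set of points of $K$ whose $f$-orbits avoid their wakes.
\end{enumerate}
\end{thma}

\begin{proof}
We first show that $I=I_0$. By Lemma~\ref{l:nu}, $I_0\subset I$. Suppose
that some $\ta\in I$ belongs to a hole $H$ of $I_0$. By
Lemma~\ref{l:cut}, $R(\ta)$ lands at the root of $H$, so $\ta$ is
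rational. The finitely many rays in the orbit of $R(\ta)$ all land on
$K^*$. By \eqref{e:inv}, for small $t$ the function $u(R(\ta,t))$ is
periodic in $\log t$. Its derivative vanishes where it attains its
minimum, so this minimum exceeds $\e$ by Lemma~\ref{l:trap}. Then
$\ta\in I_0$ by Lemma~\ref{l:up}, a contradiction.

Since $K^*\ne K$, Lemma~\ref{l:all} shows that $I$ has holes. Almost
every $\si_d$-orbit is dense, so the proper closed invariant set $I$ has
measure zero. Now (1) follows from Lemmas~\ref{l:nu} and \ref{l:holes},
and (2) follows from Lemmas~\ref{l:cut} and \ref{l:all}.

The first sentence of (3) is contained in Lemma~\ref{l:holes}. For every
hole we have $d|H|=|\si_dH|+\lfloor d|H|\rfloor$. The lengths of the
holes add up to $1$, and each hole is the image of $k$ holes. Summation
gives
\[\sum_H\lfloor d|H|\rfloor=d-k,\]
so there are at most $d-k$ major holes. There is at least one by
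Lemma~\ref{l:holes}. Orbits of points of $K^*$ avoid all wakes. A point
of $K\sm K^*$ lies in a wake and, by Lemma~\ref{l:wakes}(2) and
Lemma~\ref{l:holes}, is eventually mapped into the wake of a major hole.
\end{proof}

\section{Applications}

We now derive Theorems B and C and then drop the assumption that the
Julia set is connected.

\subsection{Preliminaries on limbs and polynomial-like sets}

Let $I\subset\uc$ be a compact set all of whose holes have cuts.

\begin{defn}[Limbs]
The \emph{limb} of a hole $H$ is the set $L(H)=K\cap\ol{W(H)}$. It
consists of $K\cap W(H)$ and the root of $H$.
\end{defn}

Collapsing $K\sm W(H)$ to the root retracts $K$ onto $L(H)$. Collapsing
finitely many limbs to their roots retracts $K$ onto the complement in
$K$ of the corresponding wakes. So limbs and such complements are
continua. Taking a nested intersection, we see that
\[K_I=K\sm\bigcup_HW(H)\]
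is a continuum. It is full, because each wake meets $\Om$. By
Lemma~\ref{l:wakes}(1) it contains all roots.

To recognize $K_I$ as a small Julia set we use the following criterion.

\begin{thm}[Theorem B of \cite{bopt16}]\label{t:bopt}
Let $Y$ be a full continuum such that $f(Y)=Y$ and $f|_Y$ is not
injective. Then $Y$ is the filled Julia set of a polynomial-like
restriction of $f$ if and only if $Y$ is a component of $f^{-1}(Y)$ and
contains the immediate basins of all attracting and parabolic periodic
points that belong to $Y$.
\end{thm}

\subsection{Main applications in the connected case}

We start with decorations and accessible points.

\begin{thmb}
In the setting of Theorem A the following holds.
\begin{enumerate}
\item The closure of every decoration meets $K^*$ in exactly one point.
This point is eventually mapped to one of at most $d-k$ repelling or
parabolic cycles of $f$.
\item Every point of $K^*$ accessible from $\C\sm K^*$ is the landing
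point of an external ray of $P$.
\item If $\ta\in I$ is not an endpoint of a hole, then
$\imp(\ta)=\imp^*(\nu(\ta))$.
\item If $K^*$ is locally connected, then $K^*$ is a monotone retract of
$K$, and $K$ is locally connected at every point of $K^*$ that is not the
root of a hole.
\end{enumerate}
\end{thmb}

\begin{proof}
(1) A decoration is connected and is covered by the disjoint open wakes,
so it lies in one wake. Its closure meets $K^*$ because $K$ is a
continuum, and it can do so only at the root. The root of $H$ is mapped
to the root of $\si_dH$, and every cycle of holes contains a major hole.
Hence there are at most $d-k$ cycles of roots.

(2) If $z\in K^*$ is accessible from $\C\sm K^*$, then $\vp(z)$ is
accessible from $\C\sm K(Q)$. By Lindel\"of's theorem
\cite[\S17]{mil06}, $\pr^*(\al)=\{z\}$ for some $\al$. Any ray with
argument in $I\cap\nu^{-1}(\al)$ lands at $z$.

(3) Put $\al=\nu(\ta)$. We claim that $\nu^{-1}(\al)=\{\ta\}$. Otherwise
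$\nu^{-1}(\al)$ is a non-degenerate arc, which must contain a hole. All
rays with arguments in $I\cap\nu^{-1}(\al)$ land at the root of this
hole, so there are finitely many of them. Then $\ta$ is an endpoint of a
hole, contrary to the assumption.

Let $z=\lim z_j$, where $z_j=R(\ta_j,t_j)$, $\ta_j\to\ta$ and $t_j\to0$.
If $z$ were in a wake $W(H)$, we would have $\ta_j\in H$ for large $j$,
and so $\ta\in\ol H$. Hence $z\in K^*$ and $y(z_j)\to0$. By
\eqref{e:cone} and \eqref{e:wakecone}, $a(z_j)\to\al$. Thus
$z\in\imp^*(\al)$.

Conversely, let $z=\lim z_j$ with $a(z_j)\to\al$ and $0<y(z_j)\to0$.
Choose $\ta_j\in I$ with $\nu(\ta_j)=a(z_j)$. By the claim,
$\ta_j\to\ta$. By \eqref{e:cone}, for large $j$ there are $t_j\to0$ with
$y(R(\ta_j,t_j))=y(z_j)$. Lemma~\ref{l:stolz} gives
$R(\ta_j,t_j)\to z$, and so $z\in\imp(\ta)$.

(4) By Carath\'eodory's theorem, the point with coordinates $(a,y)$
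depends uniformly continuously on $(a,y)\in\uc\times(0,1]$. For
$\delta>0$ the compact set $K\sm\{y<\delta\}$ is covered by the disjoint
open wakes, so it meets only finitely many of them. Together with
\eqref{e:wakecone} this shows that only finitely many limbs have diameter
above any given positive bound. Therefore the map $r:K\to K^*$ that fixes
$K^*$ and collapses every limb to its root is continuous. Its fibers are
points or unions of limbs with a common root, so it is monotone. If
$z\in K^*$ is not a root, then $r^{-1}(z)=\{z\}$. The preimages of small
connected open neighborhoods of $z$ in $K^*$ then form a basis of
connected open neighborhoods of $z$ in $K$.
\end{proof}

In Theorem C, the new assertion is that every small Julia set gives a
regular gap. The opposite passage, from cuts to a polynomial-like map, is
known in closely related forms \cite{ik12,bhot20}. We include a proof
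that fits our definitions.

\begin{thmc}
The map $K^*\mapsto I(K^*)$ is a bijection from the set of small Julia
sets of $f$ of degree $k$ onto the set of regular $\si_d$-gaps of
$\lambda(P)$ of degree $k$ without outward parabolic roots.
\end{thmc}

\begin{proof}
For a small Julia set $K^*$, Theorem A gives (G1) and (G2) for $I(K^*)$,
and (G3) holds by the definition of $I(K^*)$. By Theorem~\ref{t:bopt} no
root is outward parabolic. The map is injective because
$K^*=K_{I(K^*)}$.

Now let $I$ be a regular gap of degree $k$ without outward parabolic
roots, and put $Y=K_I$. By (G1), $I$ is infinite and nowhere dense. Rays
with arguments in $I$ avoid all wakes, so their principal sets lie in
$Y$. A ray with argument in a hole $H$ cannot land at the root of $H$, by
(G3). Hence it has a limit point in $W(H)$. This shows that $Y\ne K$ and
\begin{equation}\label{e:IY}
I=\{\ta\mid\pr(\ta)\subset Y\}.
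\end{equation}

We claim that $f(Y)\subset Y$. Let $W'$ be a component of the preimage of
a wake. The open set $W'$ meets $\Om$, and $I$ is nowhere dense, so $W'$
meets some wake $W(H)$. The cut of $H$ is mapped onto the cut of the hole
$\si_dH$, which misses all wakes. Hence $W'$ misses the cut of $H$, and
$W'\subset W(H)$. This proves the claim.

By Lemma~\ref{l:wakes}(2), the set $f^{-1}(Y)\sm Y$ lies in the finitely
many wakes of major holes. By Lemma~\ref{l:wakes}(3), its part in each of
these wakes does not accumulate at the root. So $f^{-1}(Y)\sm Y$ is
compact. Therefore $Y$ is a component of $f^{-1}(Y)$, and $f(Y)=Y$.

There are infinitely many holes and hence infinitely many roots. Choose a
root that is not a critical value, and a ray landing there. Its $k$
preimages with arguments in $I$ land at distinct points of $Y$. Thus
$f|_Y$ is not injective.

A bounded Fatou component misses all cuts, so it lies either in $Y$ or in
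a wake. Hence $Y$ contains the immediate basins of its attracting
periodic points. If an immediate parabolic domain at a point $x\in Y$
were in a wake, $x$ would be an outward parabolic root. By
Theorem~\ref{t:bopt}, $Y$ is a small Julia set of $f$. By \eqref{e:IY} we
have $I(Y)=I$, and the degree of $Y$ is $k$ by Theorem A(1).
\end{proof}

Regular gaps are defined in terms of the lamination alone. This yields
the following corollary.

\begin{cor}\label{c:inv}
Let $P_1$ and $P_2$ be monic polynomials of the same degree with
connected Julia sets and without parabolic cycles. If
$\lambda(P_1)=\lambda(P_2)$, then for all $n$ and $k$ there is a
bijection between the small Julia sets of degree $k$ of $P_1^n$ and of
$P_2^n$ that preserves the sets $I(K^*)$. In particular, $P_1$ is
renormalizable if and only if $P_2$ is.
\end{cor}

The next corollary shows that the polynomials considered in
\cite[Theorem 1.2]{bot21} do not exist, and neither do their analogs of
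higher degree or higher period.

\begin{cor}\label{c:empty}
If $J(P)$ is connected and no two periodic rays of $P$ land at the same
point, then $P$ is not renormalizable.
\end{cor}

\begin{proof}
By Theorem A, the set $I(K^*)$ of any small Julia set has a periodic
hole. Its endpoints are distinct periodic angles whose rays land
together.
\end{proof}

\subsection{The non-connected case}\label{ss:disc}

If $K(P)$ is disconnected, some rays run into critical points of $G$.
They are continued as one-sided limits of smooth rays and are called
\emph{broken}. Broken rays still lie in the basin of infinity. We need
the following known facts.

\begin{thm}[\cite{bh92,lp96}; see {\cite[Example 1 and Theorem 2(a)]{lev20}}]\label{t:comp}
Let $K'$ be a non-degenerate component of a disconnected set $K(P)$ with
$P^n(K')=K'$. Then $K'$ is a small Julia set of $P^n$. Every point of
$K'$ accessible from $\C\sm K'$ is the landing point of a smooth or
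broken external ray of $P$.
\end{thm}

Combined with Theorem B, this removes the hypothesis (p2) from
Theorem~\ref{t:levin} and answers Blokh's question in full.

\begin{thm}\label{t:general}
Let $P$ be any polynomial of degree at least two, and let $K^*$ be a
small Julia set of $P^n$. There is a finite set $Z\subset K^*$ of
repelling or parabolic periodic points such that the closure of every
decoration either misses $K^*$ or meets it in a single point, which is
eventually mapped to $Z$ by $P^n$. Every point of $K^*$ accessible from
$\C\sm K^*$ is the landing point of a smooth or broken external ray of
$P$.
\end{thm}

\begin{proof}
By Theorem B we may assume that $K(P)$ is disconnected. Let $K'$ be the
component of $K(P)$ containing $K^*$. Then $P^n(K')=K'$, and the
decorations whose closures meet $K^*$ are components of $K'\sm K^*$. If
$K^*=K'$, Theorem~\ref{t:comp} gives the result.

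Otherwise, let $\eta$ be a straightening that conjugates $P^n$ near $K'$
to a monic polynomial $P_1$ with $K(P_1)=\eta(K')$. Replacing $U$ and $V$
by their iterated preimages, we may assume that they lie in the domain of
this conjugacy. So $\eta(K^*)$ is a small Julia set of $P_1$. The
conjugacy preserves repelling and parabolic cycles, and the first
assertion follows from Theorem B(1) for $P_1$. If $z\in K^*$ is
accessible from $\C\sm K^*$, then by Theorem B(2) a ray of $P_1$ lands at
$\eta(z)$. Hence $z$ is accessible from $\C\sm K'$, and
Theorem~\ref{t:comp} provides the required ray of $P$.
\end{proof}

\begin{thebibliography}{BCLOS16}

\bibitem[BL14]{bl14} A. M. Benini, M. Lyubich, \emph{Repelling periodic
points and landing of rays for post-singularly bounded exponential maps},
Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[BCLOS16]{bclos16} A. Blokh, D. Childers, G. Levin,
L. Oversteegen, D. Schleicher, \emph{An extended Fatou--Shishikura
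inequality and wandering branch continua for polynomials}, Adv. Math.
\textbf{288} (2016), 1121--1174.

\bibitem[BHOT20]{bhot20} A. Blokh, P. Ha\"{\i}ssinsky, L. Oversteegen,
V. Timorin, \emph{On critical renormalization of complex polynomials},
arXiv:2008.06689.

\bibitem[BOPT16]{bopt16} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{Quadratic-like dynamics of cubic polynomials}, Comm. Math. Phys.
\textbf{341} (2016), 733--749.

\bibitem[BOT16]{bot16} A. Blokh, L. Oversteegen, V. Timorin,
\emph{Non-degenerate locally connected models for plane continua and
Julia sets}, arXiv preprint, May 2016.

\bibitem[BOT21]{bot21} A. Blokh, L. Oversteegen, V. Timorin,
\emph{Immediate renormalization of complex polynomials},
arXiv:2102.10325; see also \emph{Immediate renormalization of cubic
complex polynomials with empty rational lamination}, arXiv:2308.15580.

\bibitem[BOT22]{bot22} A. Blokh, L. Oversteegen, V. Timorin, \emph{Upper
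bounds for the moduli of polynomial-like maps}, arXiv:2202.01282.

\bibitem[BH92]{bh92} B. Branner, J. H. Hubbard, \emph{The iteration of
cubic polynomials. Part II: patterns and parapatterns}, Acta Math.
\textbf{169} (1992), 229--325.

\bibitem[DH85]{dh85} A. Douady, J. H. Hubbard, \emph{On the dynamics of
polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18}
(1985), 287--343.

\bibitem[IK12]{ik12} H. Inou, J. Kiwi, \emph{Combinatorics and topology
of straightening maps, I: compactness and bijectivity}, Adv. Math.
\textbf{231} (2012), 2666--2733.

\bibitem[Kiw97]{kiw97} J. Kiwi, \emph{Rational rays and critical
portraits of complex polynomials}, arXiv:math/9710212.

\bibitem[Lev20]{lev20} G. Levin, \emph{Rays to renormalizations},
arXiv:2010.15386.

\bibitem[LP96]{lp96} G. Levin, F. Przytycki, \emph{External rays to
periodic points}, Israel J. Math. \textbf{94} (1996), 29--57.

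\bibitem[McM94]{mcm94} C. McMullen, \emph{Complex dynamics and
renormalization}, Ann. of Math. Studies \textbf{135}, Princeton
University Press, 1994.

\bibitem[Mil06]{mil06} J. Milnor, \emph{Dynamics in one complex
variable}, 3rd ed., Ann. of Math. Studies \textbf{160}, Princeton
University Press, 2006.

\bibitem[PZ19]{pz19} C. L. Petersen, S. Zakeri, \emph{On the
correspondence of external rays under renormalization}, arXiv:1903.00800.

\end{thebibliography}

\end{document}
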